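\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{A short route to recovering $l$-adic representations}
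\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of Rajan's theorems on recovering
an $l$-adic representation $\rho$ from the Frobenius traces of
$R\circ\rho$, for a general algebraic representation $R$ and for the
tensor, symmetric, adjoint and Asai constructions. The strong
multiplicity one and unique factorization theorems on which they depend
are proved along the way. The only arithmetic input is Chebotarev's
theorem for finite extensions. For example, about a page suffices to
show that an absolutely irreducible representation with connected
algebraic envelope is determined, up to a character of finite order, by
the traces of one tensor or symmetric power on a set of places of
positive upper density.
\end{abstract}

\maketitle

\section{Introduction}

Fix a global field $K$ with absolute Galois group $G_K$, a finite
extension $F$ of $\Q_l$, and an affine algebraic group $M$ over $F$.
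Consider two continuous semisimple representations
\[ \rho_1,\rho_2:G_K\to M(F), \]
together with an $F$-rational representation $R:M\to GL_m$ whose kernel
$Z_R$ is central in $M$.

\begin{question}
If $R\circ\rho_1$ and $R\circ\rho_2$ have the same Frobenius traces at
many places, how far does $\rho_1$ determine $\rho_2$?
\end{question}

Rajan gave two answers in \cite{R02}. For general $R$, the two
representations differ essentially by an algebraic homomorphism and a
central twist \cite[Theorem 4.1]{R02}. For tensor and symmetric powers,
and for the adjoint and Asai constructions, the homomorphism can be
identified \cite[Theorem 5.4]{R02}. We prove all parts of both results,
as Theorems \ref{recover} and \ref{special}. Two conventions, without
which the statements fail, are explained in Remarks \ref{ff} and
\ref{absolute}.

The proofs in \cite{R02}, like the later accounts in \cite{R04b,PR},
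start from the strong multiplicity one theorem of \cite{R98}. That
theorem uses Serre's results on $l$-adic analytic subsets \cite{Se},
followed by character theory on a maximal compact subgroup of the
complexified algebraic envelope. The adjoint and Asai cases also need
the unique factorization of tensor products \cite{R04a}. The simplest
proof of it that we know is due to Venkatesh and Viswanath \cite{VV}.

We keep Rajan's division of the problem into a density step and an
algebraic step, and shorten both.
\begin{itemize}
\item Strong multiplicity one needs neither $l$-adic analytic geometry
nor compact forms. The bound $1-1/2m^2$ comes from counting the entries
of two $m\times m$ matrices. The bound in terms of connected components
comes from a minimal closed set and a Vandermonde determinant.
\item For general $R$ there is no lifting problem to solve. The required
covering group is already a subgroup of the envelope of
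$\rho_1\times\rho_2$. This removes the construction of covers from
character lattices, and the Galois cohomology.
\item Tensor and symmetric powers are handled together by one leading
term at the identity, without weights.
\item For unique factorization we follow \cite{VV}, but a single inner
product replaces their inductions on reduced words and their count of
partitions of the Dynkin diagram.
\end{itemize}
One step is added. Unique factorization concerns irreducible modules of a
simple Lie algebra, whereas the theorem makes no such assumption on
$\rho_2$. This point is not addressed in the proofs in \cite{R02,R04b}.
We settle it in Lemma \ref{basic} by computing the variance of the
Casimir operator.

The example in the abstract uses only Theorem \ref{smo} ii), Lemma
\ref{twist} and Proposition \ref{powers}. Ideas taken from elsewhere are
credited where they occur.

\section{Preliminaries}

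\begin{notation}
Galois representations are continuous and semisimple, and $\sigma_v$ is
the Frobenius class at an unramified finite place $v$. The upper density
$ud(P)$ of a set $P$ of places is the upper natural density if $K$ is a
number field, and the upper Dirichlet density if $K$ is a function
field. We use Chebotarev's theorem in the following form: in a finite
Galois extension with group $A$, the places with Frobenius in a
conjugation-stable subset $B\subset A$ have density $|B|/|A|$.

Unless $F$ is mentioned, algebraic groups and their points and
homomorphisms are taken over $\bar F$. The words \emph{irreducible} and
\emph{simple} also refer to $\bar F$. When convenient we identify
$\bar F$ with $\C$ as an abstract field.

The \emph{envelope} of a representation $\rho$ is the Zariski closure
$H$ of its image. Its identity component $H^0$ is reductive, so
representations of $H$ and of $H^0$ are semisimple and are determined by
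their characters. The subgroup $\rho^{-1}(H^0)$ is open and normal in
$G_K$, and the Zariski closure of the image of any open subgroup contains
$H^0$. We write $H_i$ for the envelope of $\rho_i$. Textbook facts about
reductive groups and highest weight modules \cite{Bo,Hu} are used freely.
\end{notation}

\section{Strong multiplicity one}

Let $r_1,r_2:G_K\to GL_m(F)$ be two representations, and let $c_i$ be the
number of connected components of the envelope of $r_i$. Let $T$ be a
set of places, unramified for both, at which
$\Tr r_1(\sigma_v)=\Tr r_2(\sigma_v)$. The density hypotheses of
\cite{R02} on the pair $r_1,r_2$ are
\begin{align*}
&\mathbf{DH1}: & ud(T)&>1-1/(2m^2),\\
&\mathbf{DH2}: & ud(T)&>\min(1-1/c_1,\,1-1/c_2).
\end{align*}

\begin{theorem}[\cite{R98}]\label{smo}
i) Under {\bf DH1}, $r_1\simeq r_2$.

ii) Under {\bf DH2}, $r_1|G_L\simeq r_2|G_L$ for some finite Galois
extension $L/K$.
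\end{theorem}

\begin{proof}
Let $\Gamma$ be the image of $r_1\times r_2$ and $G$ its Zariski closure.
Let $\vol$ be the Haar probability measure of the profinite group
$\Gamma$. Put $f(x,y)=\Tr x-\Tr y$, and let $Y$ be the zero set of $f$ in
$\Gamma$. Chebotarev's theorem gives $ud(T)\le\vol(YU)$ for each open
normal subgroup $U$ of $\Gamma$. Since $Y$ is closed, shrinking $U$ gives
\begin{equation}\label{cheb}
ud(T)\le \vol(Y).
\end{equation}

i) Suppose $f\ne0$ on $\Gamma$. Its left translates lie in the span of
the $2m^2$ matrix entries, so at most $2m^2$ of them span all the others.
These have no common zero, because at each point of $\Gamma$ some
translate of $f$ is nonzero. Thus at most $2m^2$ translates of
$\Gamma\setminus Y$ cover $\Gamma$. Hence $\vol(Y)\le1-1/(2m^2)$, contrary
to {\bf DH1} and \eqref{cheb}.

ii) Say $c_1\le c_2$, and let $G_1$ be the envelope of $r_1$. For a
Zariski closed $X\subset G$ write $\vol(X)=\vol(X\cap\Gamma)$. The
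condition $x\in G_1^0$ defines a set of volume $1/c_1$. By {\bf DH2} and
\eqref{cheb}, the set
\[ \{(x,y)\in G\mid x\in G_1^0,\ \Tr x=\Tr y\} \]
therefore has positive volume. Among its Zariski closed subsets of
positive volume choose a minimal one, $X$. By minimality, distinct
$\Gamma$-translates of $X$ meet in volume zero, so there are only finitely
many of them. The stabilizer of $X$ in $G$ is thus a closed subgroup
containing a subgroup of finite index in $\Gamma$. Hence $G^0X=X$.

Since $G^0$ maps onto $G_1^0$, the set $X$ contains a point $h=(1,y)$.
With $e=[G:G^0]$, it then contains $h^{ej}h$ for every $j\ge0$. So the
eigenvalues $\beta_1,\dots,\beta_m$ of $y$ satisfy
\[ \sum_{i=1}^m\beta_i\,(\beta_i^e)^j=m\qquad(j\ge0). \]
Geometric progressions with distinct ratios are linearly independent,
whence $\sum_{\beta_i^e=1}\beta_i=m$. This is a sum of at most $m$ roots
of unity, so all the $\beta_i$ equal $1$. Thus $h$ is unipotent, and in
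characteristic zero this forces $h\in G^0$. Therefore
$G^0=G^0h\subset X$. The two characters agree on the inverse image $G_L$
of $G^0$.
\end{proof}

\begin{remark}
The inequality in i) is a form of the uncertainty principle for groups;
see Meshulam \cite{Me} and Goldstein, Guralnick and Isaacs \cite{GGI}.
Noetherian arguments of the kind used to obtain $G^0X=X$ appear in
\cite[Proposition 2.3]{KLR} and in \cite{LS}. The use of a point $(1,y)$
is Rajan's; he finds it in a maximal compact subgroup.
\end{remark}

\begin{remark}\label{ff}
In \cite{R02} natural density is written for all global fields. Over
function fields this must be corrected. For $K=\F_q(t)$, let
$\epsilon(\sigma_v)=(-1)^{\deg v}$ and let $\psi$ be a character of
infinite order. The traces of $r_1=1\oplus\epsilon$ and
$r_2=r_1\otimes\psi$ vanish at the places of odd degree, which have upper
natural density $q/(q+1)>1-1/c_1$. Yet $r_1$ has finite image and $r_2$
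does not. With natural density this pair would contradict Theorems
\ref{smo} ii), \ref{recover} i) and \ref{special} a).
\end{remark}

\section{Recovering representations}

Let $M$, $R$ and $Z_R$ be as in the introduction.

\begin{lemma}\label{central}
Let $G\subset M\times M$ be a closed subgroup with $G^0$ reductive, and
let $p_1,p_2:G\to M$ be the projections. Assume that $N=\ker p_1$ lies in
$1\times Z_R$.
\begin{enumerate}
\item There is a connected reductive subgroup $G'$ of $G$ such that
multiplication $G'\times N^0\to G^0$ is an isogeny.
\item Suppose that $p_1(G)$ is connected with simply connected derived
group, and let $Z\supset Z_R$ be a connected central subgroup of $M$. Then
$p_2=(\theta\circ p_1)\,\psi$ for some homomorphisms $\theta:p_1(G)\to M$
and $\psi:G\to Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $N$ is central in $G$, so it is diagonalizable, $G^0$ being
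reductive. Let $D$ be the derived group of $G^0$.

(1) Take $G'=CD$, where $C$ is a subtorus complementary to $N^0$ in the
connected centre of $G^0$.

(2) The map $p_1$ is an isogeny from $D$ onto a simply connected group, so
$N\cap D=1$. Also $G=G^0N$, so $G/D$ is diagonalizable, and $N$ embeds in
it. Every character of $N$ therefore extends to $G$. Now $p_2$ maps $N$
into the maximal torus of $Z$, a product of copies of $GL_1$. Hence
$p_2|N$ extends to a homomorphism $\psi:G\to Z$. The homomorphism
$h\mapsto p_2(h)\psi(h)^{-1}$ kills $N$, so it has the form
$\theta\circ p_1$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.1]{R02}}]\label{recover}
Let $\rho_1,\rho_2:G_K\to M(F)$ be given.

i) If $R\circ\rho_1$ and $R\circ\rho_2$ satisfy {\bf DH2}, there are a
connected reductive group $H_1'$, an isogeny $f:H_1'\to H_1^0$, an
algebraic homomorphism $\theta:H_1'\to M$, a finite extension $L/K$, and
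continuous homomorphisms $\rho_1':G_L\to H_1'(\bar F)$ and
$\chi:G_L\to Z_R(\bar F)$ such that
\[ \rho_1|G_L=f\circ\rho_1',\qquad
   \rho_2|G_L=(\theta\circ\rho_1')\,\chi. \]

ii) Let $H_1$ be connected with simply connected derived group, and let
$Z\supset Z_R$ be a connected central subgroup of $M$. If $R\circ\rho_1$
and $R\circ\rho_2$ satisfy {\bf DH2}, there are a finite extension $L/K$,
an algebraic homomorphism $\theta:H_1\to M$ and a continuous homomorphism
$\chi:G_L\to Z(\bar F)$ such that
\[ \rho_2|G_L=(\theta\circ\rho_1|G_L)\,\chi. \]
If they satisfy {\bf DH1}, this holds with $L=K$.
\end{theorem}

\begin{proof}
Let $H$ be the envelope of $\rho=\rho_1\times\rho_2$. Put $G=H^0$ under
{\bf DH2} and $G=H$ under {\bf DH1}. By Theorem \ref{smo}, $R\circ p_1$
and $R\circ p_2$ are isomorphic on $G$. They thus have the same kernel,
so Lemma \ref{central} applies.

For i), take $H_1'=G'$, $f=p_1|G'$ and $\theta=p_2|G'$. The isogeny
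$G'\times N^0\to H^0$ is defined over a finite extension $E$ of $F$. By the
inverse function theorem it identifies a small compact open subgroup of
$(G'\times N^0)(E)$ with an open subgroup $U$ of $H^0(E)$. On the open
subgroup $G_L=\rho^{-1}(U)$ we can therefore write
$\rho=\rho_1'\cdot(1,\chi)$ with homomorphisms $\rho_1'$ into $G'$ and
$(1,\chi)$ into $N^0$. Applying $p_1$ and $p_2$ gives the two equations.

For ii), take $G_L=\rho^{-1}(G)$ and $\chi=\psi\circ\rho$ in part (2) of
the lemma.
\end{proof}

For linear representations, the passage from a normal subgroup to the
whole group is the following standard form of Schur's lemma.

\begin{lemma}\label{twist}
Let $D$ be a closed normal subgroup of an algebraic group $H$, and let
$V,W$ be representations of $H$, all defined over $F$. If $V|D$ and $W|D$
are irreducible and isomorphic over $\bar F$, then $W\simeq V\otimes\chi$
over $F$ for a character $\chi$ of $H/D$ defined over $F$.
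\end{lemma}

\begin{proof}
The space $\Hom_D(V,W)$ is a line over $F$ on which $H/D$ acts, and
evaluation $V\otimes\Hom_D(V,W)\to W$ is an $H$-isomorphism.
\end{proof}

\section{Tensor and symmetric powers, adjoint and Asai representations}

We write $T^k$ and $S^k$ for the $k$-th tensor and symmetric powers, where
$k\ge1$, and put $\Ad(\rho)=\rho\otimes\rho^*$. If $K/K_0$ is a finite
Galois extension, we put
\[ \As(\rho)=\bigotimes_{g\in G(K/K_0)}\rho^g,\qquad
   \rho^g(\sigma)=\rho(\tilde g\sigma\tilde g^{-1}), \]
where $\tilde g\in G_{K_0}$ lifts $g$ and $\tilde 1=1$.

\subsection{Tensor and symmetric powers}

\begin{proposition}\label{powers}
Let $\pi_1,\pi_2:G\to GL_n$ be representations of a connected algebraic
group, and let $R=T^k$ or $S^k$. If $R\circ\pi_1$ and $R\circ\pi_2$ have
the same character, so do $\pi_1$ and $\pi_2$.
\end{proposition}

\begin{proof}
We have $\Tr R(g)=P(\Tr g,\dots,\Tr g^k)$, where $P$ is a nonconstant
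polynomial with nonnegative rational coefficients. Indeed $P=x_1^k$ for
$T^k$, and for $S^k$ it is the coefficient of $t^k$ in
$\exp(\sum_j x_jt^j/j)$. Telescoping each monomial gives
$P(x)-P(y)=\sum_jQ_j(x,y)(x_j-y_j)$, where the $Q_j$ have nonnegative
rational coefficients and are not all zero. So $f=\Tr\pi_1-\Tr\pi_2$
satisfies
\[ \sum_{j=1}^k q_j(g)\,f(g^j)=0\qquad(g\in G), \]
for regular functions $q_j$ whose values $q_j(1)$ are nonnegative rational
numbers, not all zero.

Let $\fm$ be the maximal ideal of the local ring of $G$ at $1$. If
$f\neq0$, then $f\in\fm^d\setminus\fm^{d+1}$ for some $d$, since $G$ is
connected. The map $g\mapsto g^j$ acts on $\fm/\fm^2$ as $j$, and so on
$\fm^d/\fm^{d+1}$ as $j^d$. Reducing the identity modulo $\fm^{d+1}$ gives
$\sum_j q_j(1)j^d=0$, which is impossible.
\end{proof}

\begin{remark}
This is a local version of the comparison of power sums used by Selfridge
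and Straus \cite{SS}. For the exterior square the last sum is
$n-2^{d-1}$. So the proposition, and with it Theorem \ref{special} a) and
b), also holds for the exterior square when $n$ is not a power of $2$.
\end{remark}

\subsection{Adjoint and Asai representations}

In this subsection Lie algebras and modules are complex and finite
dimensional. We write $V(\lambda)$ for the irreducible module of highest
weight $\lambda$, and $\delta$ for half the sum of the positive roots.

\begin{theorem}[\cite{R04a}]\label{unique}
If $\bigotimes_{i=1}^tV(\lambda_i)\simeq\bigotimes_{i=1}^tV(\mu_i)$ as
modules of a simple Lie algebra, then the $\mu_i$ are a permutation of the
$\lambda_i$.
\end{theorem}

\begin{proof}
As in \cite{VV}, we take logarithms of Weyl numerators. Let
$\alpha_1,\dots,\alpha_r$ be the simple roots, put $x_p=e^{-\alpha_p}$, and
let
\[ U_\lambda=\sum_{w}\sgn(w)\,e^{w(\lambda+\delta)-(\lambda+\delta)}
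   \in\Z[x_1,\dots,x_r], \]
where $w$ runs over the Weyl group. Comparing highest weights gives
$\sum\lambda_i=\sum\mu_i$, and then Weyl's character formula gives
$\prod U_{\lambda_i}=\prod U_{\mu_i}$. It suffices to prove that the power
series $\log U_\lambda$ are linearly independent.

Let $\varpi_p$ be the fundamental coweights. As they are dominant,
\[ \varpi_p-w^{-1}\varpi_p=\sum_q n_{pq}\,\alpha_q^\vee \]
for a matrix $N(w)=(n_{pq})$ of nonnegative integers, which is zero only
for $w=1$. Taking an invariant inner product with $\varpi_p$ gives
\[ \tfrac12\,|\varpi_p-w^{-1}\varpi_p|^2=n_{pp}\,(\varpi_p,\alpha_p^\vee). \]
Hence \emph{every nonzero row of $N(w)$ has a positive diagonal entry},
and the same holds for sums of such matrices.

Let $a=a(\lambda)$ be the vector of positive integers
$a_q=\langle\lambda+\delta,\alpha_q^\vee\rangle$. Then
$U_\lambda=\sum_w\sgn(w)x^{N(w)a}$, so
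\[ -\log U_\lambda=\sum_N c_N\,x^{Na}, \]
where $N$ runs over sums of the $N(w)$ and $c_N$ does not depend on
$\lambda$. If $x^{Na}$ involves every variable, then $N$ has no zero row,
so $N\ge I$ entrywise. The terms involving every variable are therefore
$c_Ix^a$ and terms of larger total degree.

For $\lambda=0$ we have $U_0=\prod_{\alpha>0}(1-e^{-\alpha})$, and
$\alpha_1+\dots+\alpha_r$ is a root because the Dynkin diagram is
connected. Thus $c_I=1$. In a nontrivial linear relation among the
$\log U_\lambda$, choose a $\lambda$ that occurs and has $\sum_qa_q$ least.
Its monomial $x^a$ cannot cancel, a contradiction.
\end{proof}

Let $\fg$ be semisimple. Call a $\fg$-module \emph{basic} if it is
irreducible and exactly one simple ideal acts on it nontrivially. Let
$\phi_1=1,\phi_2,\dots,\phi_t$ be automorphisms of $\fg$, and let $V,W$ be
$\fg$-modules whose twists satisfy
\begin{equation}\label{product}
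V^{\phi_1}\otimes\dots\otimes V^{\phi_t}\simeq
W^{\phi_1}\otimes\dots\otimes W^{\phi_t}.
\end{equation}

\begin{lemma}\label{basic}
If $V$ is basic and \eqref{product} holds, then $W$ is basic.
\end{lemma}

\begin{proof}
Let $\fs_j$ be the simple ideals, of dimensions $d_j$. Let
$\Omega=\sum e_a^2$ be the Casimir element, where $(e_a)$ is a union of
bases of the $\fs_j$, orthonormal for the Killing form. For a nonzero
module $U$ put $\tau_U=\Tr_U/\dim U$. Distinct ideals are orthogonal for
the form $\tau_U(xy)$. On $\fs_j$ this form is $b_j(U)$ times the Killing
form, where $b_j(U)\ge0$, with equality exactly when $\fs_j$ acts
trivially. The eigenvalues of $\Omega$ on $U$ are real; let
\[ v(U)=\tau_U(\Omega^2)-\tau_U(\Omega)^2\ge0 \]
be their variance. On $U\otimes U'$ the element $\Omega$ acts as
$\Omega\otimes1+1\otimes\Omega+2\sum e_a\otimes e_a$. Since elements of
$\fg$ have trace zero,
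\begin{align*}
b_j(U\otimes U')&=b_j(U)+b_j(U'),\\
v(U\otimes U')&=v(U)+v(U')+4\sum_jd_j\,b_j(U)\,b_j(U').
\end{align*}
So $\sum b_j$ and $v-2\sum d_jb_j^2$ are additive on tensor products. They
are also unchanged by automorphisms of $\fg$. By \eqref{product}, each
takes the same value on $V$ and on $W$.

Let $d$ be the dimension of the ideal acting on $V$. An ideal acting
nontrivially on $W$ does so on some $V^{\phi_i}$, so it too has dimension
$d$. As $v(V)=0$ and exactly one $b_j(V)$ is nonzero, we obtain
\[ v(W)=2d\Bigl(\sum_jb_j(W)^2-\Bigl(\sum_jb_j(W)\Bigr)^2\Bigr)\le0. \]
Hence exactly one $b_j(W)$ is nonzero, and $\Omega$ is a scalar on $W$.

The left side of \eqref{product} has a weight of multiplicity one which
dominates all its weights. Write it as $\sum\mu_i$, with $\mu_i$ a weight
of $W^{\phi_i}$. Then $\mu=\mu_1$ has multiplicity one in $W$ and dominates
all weights of $W$. Thus $W$ is the sum of $V(\mu)$ and of modules $V(\nu)$
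with $\nu<\mu$. The eigenvalues of $\Omega$ on $V(\mu)$ and on such a
$V(\nu)$ differ by $(\mu-\nu,\mu+\nu+2\delta)>0$. So $W=V(\mu)$.
\end{proof}

\begin{proposition}\label{conjugate}
If $V$ is basic and \eqref{product} holds, then $W\simeq V^{\phi_i}$ for
some $i$.
\end{proposition}

\begin{proof}
By the lemma all factors in \eqref{product} are basic, of the same
dimension $n>1$. Restrict to the simple ideal $\fs$ acting on $W$. Each
factor either stays irreducible or becomes $n$ copies of $V(0)$. A side
with $e$ factors of the second kind has highest weight of multiplicity
$n^e$. So $e$ is the same on both sides, and we may replace these factors
by $V(0)$. Theorem \ref{unique} now gives $W|\fs\simeq V^{\phi_i}|\fs$ for
some $i$. The other ideals act trivially on both modules.
\end{proof}

\subsection{}
We now return to Galois representations.

\begin{theorem}[{\cite[Theorem 5.4]{R02}}]\label{special}
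Let $\rho_1,\rho_2:G_K\to GL_n(F)$ be given, and let $R=T^k$ or $S^k$.

a) If $R\circ\rho_1$ and $R\circ\rho_2$ satisfy {\bf DH2}, then
$\rho_1|G_L\simeq\rho_2|G_L$ for some finite extension $L/K$.

b) If in addition $H_1^0$ acts irreducibly, then
$\rho_2\simeq\rho_1\otimes\chi$ for a character $\chi:G_K\to F^*$ of finite
order.

In c) and d), assume that $H_1^0$ acts irreducibly and that its derived
group has simple Lie algebra.

c) If $\Ad(\rho_1)$ and $\Ad(\rho_2)$ satisfy {\bf DH2}, then
$\rho_2\simeq\rho_1\otimes\chi$ or $\rho_2\simeq\rho_1^*\otimes\chi$ for a
character $\chi:G_K\to F^*$.

d) If $\As(\rho_1)$ and $\As(\rho_2)$ satisfy {\bf DH2}, then
$\rho_2\simeq\rho_1^g\otimes\chi$ for some $g\in G(K/K_0)$ and a character
$\chi:G_K\to F^*$.

e) If $T^k(\rho_1)$ and $T^k(\rho_2)$ satisfy {\bf DH1} and $\rho_1$ is
irreducible, then $\rho_2$ is irreducible.
\end{theorem}

\begin{proof}
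Let $H$ be the envelope of $\rho_1\oplus\rho_2$, or in case d) of
$\bigoplus_g(\rho_1\oplus\rho_2)^g$. Let $V,W$ be the representations of
$H$ which give $\rho_1,\rho_2$. By Theorem \ref{smo}, the two
representations named in each hypothesis are isomorphic on $H^0$, and in
case e) on $H$.

a), b) Proposition \ref{powers} gives $V|H^0\simeq W|H^0$, which proves a).
Lemma \ref{twist} with $D=H^0$ gives b).

c), d) Let $D$ be the derived group of $H^0$ and $\fg$ its Lie algebra. The
centre of $H^0$ acts on $V$ by scalars, so the assumptions make $V$ a basic
$\fg$-module. In c), \eqref{product} holds with $t=2$ and $\phi_2$ the
Chevalley involution, which takes every module to its dual. In d), the
representation defining $H$ is the restriction to $G_K$ of
$\mathrm{Ind}_{G_K}^{G_{K_0}}(\rho_1\oplus\rho_2)$. Conjugation by the
image of $\tilde g$ is therefore an automorphism of $H$ which takes
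$\rho_i$ to $\rho_i^g$ for $i=1,2$, and \eqref{product} holds for these
automorphisms. By Proposition \ref{conjugate}, $\rho_2$ is isomorphic on
$D$ to $\rho_1$ or $\rho_1^*$ in c), and to some $\rho_1^g$ in d). Now
apply Lemma \ref{twist}.

e) Here we keep the argument of \cite{R02}. The characters of $V$ and $W$
have equal $k$-th powers. They thus have equal absolute values, and equal
$L^2$-norms, on a maximal compact subgroup of $H(\C)$. That subgroup is
Zariski dense, so irreducibility is equivalent to the norm being $1$.
\end{proof}

If $H_1$ is connected, then so is $R(H_1)$, and {\bf DH2} reads $ud(T)>0$.
Part b) is then the example in the abstract.

\begin{remark}\label{absolute}
Irreducibility and simplicity are taken over $\bar F$, as in the proofs in
\cite{R02}; the later version \cite{R04b} states b)--d) with absolute
irreducibility. Irreducibility over $F$ would not do. Let $K=\Q$,
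$F=\Q_3$ and $E=F(\sqrt{-1})$. Let $\psi$ and $\epsilon$ be characters into
the norm one group of $E$, of infinite order and of order $4$, and regard
$E^*$ as a subgroup of $GL_2(F)$. Then $\psi$ and $\psi\epsilon$ would
violate b) with $k=1$, while $\epsilon$ and the sum of the two $F$-valued
characters $1,\epsilon^2$ would violate e) with $k=2$.
\end{remark}

\section{Application to modular forms}

As an illustration we recover the non-CM case of Rajan's theorem on powers
of Hecke eigenvalues \cite{R02,R04b}.

\begin{corollary}
Let $f,f'$ be newforms of weights at least $2$, with $f$ not of CM type.
Suppose that $a_p(f)^k=a_p(f')^k$ for a fixed $k\ge1$ and a set of primes
of positive upper density. Then there is a Dirichlet character $\chi$ with
$a_p(f')=\chi(p)a_p(f)$ for all but finitely many $p$.
\end{corollary}

\begin{proof}
Over a suitable $F$, Deligne's representations of $G_\Q$ attached to $f$
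and $f'$ are semisimple, with Frobenius traces $a_p(f)$ and $a_p(f')$ for
almost all $p$. The first has envelope $GL_2$ \cite{Ri}. Apply Theorem
\ref{special} b) with $R=T^k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate
Texts in Math. 126, Springer, 1991.

\bibitem{GGI} D. Goldstein, R. M. Guralnick and I. M. Isaacs,
\emph{Inequalities for finite group permutation modules}, Trans. Amer.
Math. Soc. 357 (2005), 4017--4042.

\bibitem{Hu} J. E. Humphreys, \emph{Introduction to Lie algebras and
representation theory}, Graduate Texts in Math. 9, Springer, 1972.

\bibitem{KLR} C. Khare, M. Larsen and R. Ramakrishna,
\emph{Transcendental $l$-adic Galois representations},
arXiv:math/0404254.

\bibitem{LS} M. Larsen and A. Shalev, \emph{A probabilistic Tits
alternative and probabilistic identities}, arXiv:1507.08841.

\bibitem{Me} R. Meshulam, \emph{An uncertainty inequality for groups of
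order $pq$}, European J. Combin. 13 (1992), 401--407.

\bibitem{PR} V. M. Patankar and C. S. Rajan, \emph{Locally potentially
equivalent Galois representations}, arXiv:1010.5393.

\bibitem{R98} C. S. Rajan, \emph{On strong multiplicity one for $l$-adic
representations}, Internat. Math. Res. Notices 1998, no. 3, 161--172.

\bibitem{R02} C. S. Rajan, \emph{Recovering $l$-adic representations},
arXiv:math/0207308.

\bibitem{R04a} C. S. Rajan, \emph{Unique decomposition of tensor products
of irreducible representations of simple algebraic groups}, Ann. of Math.
160 (2004), 683--704.

\bibitem{R04b} C. S. Rajan, \emph{Recovering modular forms and
representations from tensor and symmetric powers}, arXiv:math/0410387.

\bibitem{Ri} K. A. Ribet, \emph{Galois representations attached to
eigenforms with Nebentypus}, in Modular functions of one variable V,
Lecture Notes in Math. 601, Springer, 1977.

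\bibitem{SS} J. L. Selfridge and E. G. Straus, \emph{On the determination
of numbers by their sums of a fixed order}, Pacific J. Math. 8 (1958),
847--856.

\bibitem{Se} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de
densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

\bibitem{VV} R. Venkatesh and S. Viswanath, \emph{Unique factorization of
tensor products for Kac--Moody algebras}, Adv. Math. 231 (2012),
3162--3171; arXiv:1202.0123.

\end{thebibliography}

\end{document}
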